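# Group gradings on classical simple Lie algebras in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahturin and Kochetov classified the group gradings on simple Lie algebras of types A, B, C and D (except $D_4$) over algebraically closed fields of characteristic different from 2. We remove the restriction on the characteristic. In characteristic 2 we classify up to isomorphism all group gradings on all classical simple Lie algebras, including $D_4$, $E_6$, $E_7$ and $E_8$. For every type, every prime $p$ and every grading group, we embed the set of isomorphism classes of gradings in characteristic $p$ into the corresponding set over $\mathbb C$, and we determine the image. We also prove that the fine gradings in characteristic $p$ correspond exactly to the complex fine gradings whose universal group has no $p$-torsion.

## 1. Introduction

### Setting

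Let $k$ be an algebraically closed field of characteristic $p>0$. A *classical simple Lie algebra* $L$ of type $\Phi$ is the quotient of the Chevalley algebra of type $\Phi$ over $k$ by its centre, when this quotient is simple. Exceptional types are included.

For $p=3$ this excludes $G_2$. For $p=2$ it excludes $A_1$, $B_r$, $C_r$ and $F_4$, and we list $G_2\cong\mathfrak{psl}_4$ (see [CE]) under $A_3=D_3$.

Put $\Phi^*=\Phi$, except in the following cases.

| $p$ | $\Phi$ | $\Phi^*$ |
|---|---|---|
| 3 | $A_2$ | $G_2$ |
| 2 | $D_r$, $r=3$ or $r\ge5$ | $C_r$ |
| 2 | $D_4$ | $F_4$ |

Let $\mathfrak g$ be the complex simple Lie algebra of type $\Phi^*$. We use the following result. The automorphism groups are due to Steinberg [St1], and smoothness in all cases is due to Kochetov and Yadav [KY].

**Fact 1.1.** *Let $H=H^0\rtimes\Theta$, where $H^0$ is the adjoint Chevalley group scheme over $\mathbb Z$ of type $\Phi^*$ and $\Theta$ is its group of diagram automorphisms. Then the automorphism group scheme of $L$ is isomorphic to $H_k$.*

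Note that $H_{\mathbb C}=\operatorname{Aut}\mathfrak g$.

The support of a group grading on a simple Lie algebra generates an abelian group [EK1, Ch. 1]. So, without loss of generality, **all grading groups are finitely generated and abelian**. We write them additively.

Two $G$-gradings are *isomorphic* if an automorphism maps each component onto the component of the same degree. Two gradings are *equivalent* if an automorphism matches their nonzero components, ignoring degrees. A grading is *fine* if it has no proper refinement.

A $U$-grading $\Delta$ and a homomorphism $\alpha:U\to G$ *induce* a $G$-grading $\alpha_*\Delta$. The *Weyl group* of $\Delta$ is the stabilizer of its isomorphism class in $\operatorname{Aut}U$. The *Cartan grading* of $L$ is its grading by the root lattice $\mathbb Z\Phi$.

### Previous results

- For $p\ne2$, Bahturin and Kochetov [BK, Theorems 4.9 and 5.2] classified $G$-gradings up to isomorphism in types A–D other than $D_4$. Elduque and Kochetov treated $G_2$, $F_4$ and $D_4$, again for $p\neq2$ [EK1, EK2]. For real forms see [EKR].
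- The fine gradings on $E_6$, $E_7$ and $E_8$ were classified in characteristic 0 by Draper and Viruel [DV] and by Yu [Yu]; see also [DE, El3].
- Elduque and Kochetov [EK3] reduced classification up to isomorphism to the determination of "almost fine" gradings and their Weyl groups.
- In arbitrary characteristic, Kochetov and Yadav [KY] classified gradings by **finite cyclic** groups. The answer is the complex one, except that only diagram automorphisms of order prime to $p$ occur.

To my knowledge, there was no classification for general grading groups in characteristic 2, and no classification of fine gradings in type E in positive characteristic.

### New results

For noncyclic groups, diagram automorphisms are not the only obstruction to passing to characteristic $p$. For example, the Pauli $\mathbb Z_p^2$-grading on $\mathfrak{sl}_p(\mathbb C)$ is inner but has no counterpart in characteristic $p$. The following finite subgroup of $G$ measures the whole obstruction:
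$$\tau(\Gamma)=\bigcap_{\Gamma\cong\alpha_*\Delta}\alpha(U_{\rm tors}).$$
The intersection is over all $U$, all $U$-gradings $\Delta$ and all $\alpha:U\to G$ that induce $\Gamma$.

**Theorem A.** *For every $L$ and every $G$ there is a bijection*
$$\{G\text{-gradings on }L\}/\!\cong\ \longrightarrow\ \{G\text{-gradings }\Gamma\text{ on }\mathfrak g:\ p\nmid|\tau(\Gamma)|\}/\!\cong.$$
*These bijections commute with induction and preserve $\tau$. Corresponding gradings on $\operatorname{Der}L$ and $\mathfrak g$ have components of the same dimensions.*

**Theorem B.** *The equivalence classes of fine gradings on $L$ correspond bijectively to the equivalence classes of fine gradings on $\mathfrak g$ whose universal group has no $p$-torsion. Universal groups and Weyl groups are preserved. In particular, the numbers of fine gradings in type E are as follows.*

| | $p=2$ | $p=3$ | $p=5$ | $p\ge7$ |
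|---|---|---|---|---|
| $E_6$ | 3 | 10 | 14 | 14 |
| $E_7$ | 2 | 12 | 14 | 14 |
| $E_8$ | 4 | 11 | 13 | 14 |

**Theorem C.** *Let $p=2$. The $G$-gradings on the classical simple Lie algebras are classified as follows.*

**(a)** *Let $L=\mathfrak{psl}_n(k)$ with $n\ge3$, $n\ne4$. Choose a subgroup $T\subset G$ of odd order, a nondegenerate alternating bicharacter $\beta:T\times T\to k^\times$, and a multiset $\Xi=\{g_1+T,\dots,g_m+T\}$ with $m^2|T|=n^2$. Let $k^\sigma T$ be the twisted group algebra with $X_sX_t=\beta(s,t)X_tX_s$. Grade $M_n(k)\cong M_m(k)\otimes k^\sigma T$ by*
$$\deg(E_{ij}\otimes X_t)=g_i-g_j+t.$$
*Up to isomorphism, every $G$-grading on $L$ comes from one of these gradings. The triples $(T,\beta,\Xi)$ and $(T',\beta',\Xi')$ give isomorphic gradings if and only if $T'=T$ and, for some $g\in G$,*
$$(\beta',\Xi')=(\beta,\,g+\Xi)\quad\text{or}\quad(\beta',\Xi')=(\beta^{-1},\,g-\Xi).$$

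**(b)** *Let $L$ have type $D_r$ with $r=3$ or $r\ge5$. Up to isomorphism, every $G$-grading is induced from the Cartan grading by*
$$\varepsilon_i-\varepsilon_j\mapsto g_i-g_j,\qquad \varepsilon_i+\varepsilon_j\mapsto g_i+g_j-g_0$$
*for some $(g_0;g_1,\dots,g_r)\in G^{r+1}$. Two tuples give isomorphic gradings if and only if there are $g\in G$ and a permutation $\pi$ such that*
$$g_0'=g_0+2g,\qquad g_i'-g\in\{g_{\pi(i)},\ g_0-g_{\pi(i)}\}\quad(1\le i\le r).$$

**(c)** *Let $L$ have type $D_4$, so that $\dim L=26$. The isomorphism classes form two disjoint families:*

- *the gradings induced from the Cartan grading, parametrized by $\operatorname{Hom}(\mathbb Z\Phi,G)/\operatorname{Aut}\Phi$;*
- *exactly two classes for each subgroup $T\cong\mathbb Z_3^3$ of $G$, each with support $T\setminus\{0\}$ and one-dimensional components.*

**(d)** *Let $L$ have type E. There is one distinguished $U$-grading $\Delta_U$ for each group $U$ in the following list:*
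$$\begin{aligned}
E_6:&\quad \mathbb Z^6,\ \ \mathbb Z^2\times\mathbb Z_3^2,\ \ \mathbb Z_3^4,\ \ \mathbb Z_3^3;\\
E_7:&\quad \mathbb Z^7,\ \ \mathbb Z\times\mathbb Z_3^3;\\
E_8:&\quad \mathbb Z^8,\ \ \mathbb Z^2\times\mathbb Z_3^3,\ \ \mathbb Z_3^5,\ \ \mathbb Z_5^3.
\end{aligned}$$
*Every $G$-grading is isomorphic to $\alpha_*\Delta_U$, where $\alpha:U\to G$ is injective on $U_{\rm tors}$. Here $U$ is unique, and $\alpha$ is unique up to the Weyl group of $\Delta_U$. The $\mathbb Z_3^3$-grading on $E_6$ has Weyl group $\mathrm{SL}_3(\mathbb F_3)$. The others are the fine gradings, and their Weyl groups are the complex ones, described in [Yu].*

For type E in odd characteristic, we classify the fine gradings and reduce the isomorphism problem to the complex one. We do not give an explicit list of isomorphism classes in that case.

Section 2 recasts the method of [EK3] in the form we need. For finite groups of order prime to $p$, comparison between characteristics goes back to Serre [Ser] and to Larsen's appendix in [GR]; Lemma 3.4 is a variant of that idea.

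## 2. Saturated subgroups

In this section $F$ is any algebraically closed field and $H$ is a smooth affine algebraic group over $F$. Subgroups are closed subgroup schemes, and $C(\cdot)$ denotes the centralizer in $H$.

Let $D(G)$ be the diagonalizable group scheme with character group $G$, and put
$$\mathcal C_G(F)=\operatorname{Hom}(D(G)_F,H)/H(F).$$
When $H$ is the automorphism group scheme of a finite-dimensional algebra, we have the following dictionary [EK1, §1.4]:

- $\mathcal C_G(F)$ is the set of isomorphism classes of $G$-gradings.
- Induction is given by $\alpha_*\varphi=\varphi\circ D(\alpha)$.
- Fine abelian group gradings up to equivalence correspond to maximal diagonalizable subgroups $Q$ up to conjugacy. The universal group is the character group $X(Q)$.
- Every diagonalizable subgroup lies in a maximal one.

For any $H$, define $\tau(\varphi)$ by the formula of Section 1. For a diagonalizable subgroup $Q$, let $\iota_Q$ be its inclusion in $H$. Let $W(Q)$ be the image of its normalizer in $\operatorname{Aut}X(Q)$. This is the stabilizer of the class of $\iota_Q$.

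Call a diagonalizable subgroup $Q$ *saturated* if its identity component $Q^0$ is a maximal torus of $C(Q)$. Such a $Q$ is smooth, so $X(Q)$ has no $p$-torsion when $\operatorname{char}F=p$.

**Lemma 2.1** (cf. [EK3]). *Let $\varphi:D(G)\to H$ be a homomorphism, let $S$ be a maximal torus of $C(\varphi)$, and put $Q=(\operatorname{im}\varphi)S$. Then $Q$ is saturated. If we write $\varphi=\alpha_*\iota_Q$ with $\alpha:X(Q)\to G$, then $\alpha$ maps $X(Q)_{\rm tors}$ isomorphically onto $\tau(\varphi)$.*

*Proof.* The group $Q$ is a quotient of $D(G)\times S$, so it is diagonalizable. The group $C=C(\varphi)$ is smooth, being the centralizer of a diagonalizable group in a smooth group. Its Cartan subgroup $C_{C^0}(S)$ is therefore $S\times V$ with $V$ unipotent. Now $Q^0$ lies in $S\times V$ and projects trivially to $V$, so $Q^0=S$. Since $C(Q)\subset C$, the group $Q$ is saturated.

The torsion characters of $Q$ are those trivial on $S$. A character trivial on both $S$ and $\operatorname{im}\varphi$ is trivial. So $\alpha$ is injective on torsion, and
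$$\varphi^{-1}(S)=D\big(G/\alpha(X(Q)_{\rm tors})\big).$$
The left side does not depend on $S$, because maximal tori of $C$ are conjugate under $C(F)$.

Suppose that $\varphi=\alpha'_*\psi$ for some $\psi:D(U)\to H$. The torus $\psi(D(U/U_{\rm tors}))$ centralizes $\varphi$, so we may choose $S$ to contain it. Then $\varphi^{-1}(S)\supset D(G/\alpha'(U_{\rm tors}))$, that is, $\alpha(X(Q)_{\rm tors})\subset\alpha'(U_{\rm tors})$. Hence $\alpha(X(Q)_{\rm tors})=\tau(\varphi)$. ∎

**Lemma 2.2** (cf. [EK3]). *Let $Q$ run over representatives of the conjugacy classes of saturated subgroups. Then $\alpha\mapsto\alpha_*\iota_Q$ gives a bijection*
$$\coprod_Q\ \{\alpha:X(Q)\to G\text{ injective on torsion}\}/W(Q)\ \longrightarrow\ \mathcal C_G(F).$$

*Proof.* The map is well defined, and it is surjective by Lemma 2.1.

Let $\varphi=\alpha_*\iota_Q$ with $\alpha$ injective on torsion. Then $Q=(\operatorname{im}\varphi)Q^0$. A torus of $C(\varphi)$ containing $Q^0$ centralizes $Q$, so $Q^0$ is a maximal torus of $C(\varphi)$.

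Suppose $h\in H(F)$ conjugates $\varphi$ to another such homomorphism $\varphi'=\alpha'_*\iota_{Q'}$. After multiplying $h$ by an element of $C(\varphi')(F)$, we may assume $hQ^0h^{-1}=Q'^0$. Then $hQh^{-1}=Q'$. So $Q=Q'$, and $\alpha$ and $\alpha'$ differ by an element of $W(Q)$. ∎

## 3. Lifting to characteristic zero

In this section $H=H^0\rtimes\Theta$, where $H^0$ is any split reductive group scheme over $\mathbb Z$ and $\Theta$ is a finite group acting by pinned automorphisms.

**Theorem 3.1.** *There are injections $\lambda_G:\mathcal C_G(k)\to\mathcal C_G(\mathbb C)$ that commute with induction. They preserve $\tau$, and they preserve the weight multiplicities in every representation of $H$ on a free $\mathbb Z$-module of finite rank. The image of $\lambda_G$ is $\{z: p\nmid|\tau(z)|\}$.*

Theorem A follows from Theorem 3.1 and Fact 1.1, using the adjoint representation for the last assertion.

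We use four standard results.

**(R1)** [SGA3, Exp. IX, 3.6] Let $I$ be a nilpotent ideal of a ring $R$. Every homomorphism $D(G)_{R/I}\to H_{R/I}$ lifts to $R$. Any two lifts are conjugate by an element of $\ker(H(R)\to H(R/I))$.

**(R2)** [Ses, Theorem 3] Let $H^0$ act linearly on an affine space over $\mathbb Z$, and let $Y$ be a stable closed subscheme. If every element of $\mathbb Z[Y]^{H^0}$ takes the same value at two points of $Y(k)$, then the closures of their $H^0(k)$-orbits meet.

**(R3)** [Ma, Theorem 1.1] For an extension $F\subset F'$ of algebraically closed fields, the map $\mathcal C_G(F)\to\mathcal C_G(F')$ is bijective.

**(R4)** [BM] Over $\mathbb C$, a diagonalizable group acting algebraically on a connected reductive group stabilizes a maximal torus.

By (R3) we may assume $k=\overline{\mathbb F}_p$. An algebraic closure of the fraction field of the ring of Witt vectors $\mathbb W(k)$ has the cardinality of the continuum. We fix an identification of it with $\mathbb C$. Let $\mathcal O\subset\mathbb C$ be the integral closure of $\mathbb W(k)$. This is a valuation ring with residue field $k$ and value group $\mathbb Q$. It is a directed union of complete discrete valuation rings with residue field $k$.

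Fix a closed embedding $H\subset\mathrm{GL}_N$ over $\mathbb Z$. For a finite set $\Sigma\subset G$, let $Y_\Sigma(R)$ be the set of homomorphisms $D(G)_R\to H_R$ whose weights on $R^N$ lie in $\Sigma$.

**Lemma 3.2.** *The functor $Y_\Sigma$ is a conjugation-stable closed subscheme of $(\mathrm{Mat}_N)^\Sigma$, and it is smooth over $\mathbb Z$. All $H^0(k)$-orbits in $Y_\Sigma(k)$ are closed.*

*Proof.* A homomorphism $D(G)_R\to\mathrm{GL}_{N,R}$ with weights in $\Sigma$ is a family $(e_g)_{g\in\Sigma}$ of orthogonal idempotent matrices with sum 1. It factors through $H$ exactly when $\sum e_g\otimes g\in\mathrm{GL}_N(R[G])$ satisfies the equations of $H$. The inverse of this matrix is also linear in the $e_g$. So comparing coefficients in $R[G]$ gives polynomial equations in the entries of the $e_g$.

Smoothness follows from (R1). A lift still has weights in $\Sigma$, because an idempotent matrix with entries in a nilpotent ideal is zero.

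Finally, (R1) with $R=k[\epsilon]/(\epsilon^2)$ shows that each orbit map $H^0_k\to Y_{\Sigma,k}$ is surjective on tangent spaces. It is therefore smooth. So every orbit is open, and hence every orbit is closed. ∎

**Lemma 3.3.** *Every homomorphism $D(G)_k\to H_k$ lifts to $\mathcal O$. If $\varphi,\psi:D(G)_{\mathcal O}\to H_{\mathcal O}$ are homomorphisms, then $\varphi_k$ and $\psi_k$ are conjugate if and only if $\varphi_{\mathbb C}$ and $\psi_{\mathbb C}$ are conjugate.*

*Proof.* Lifts exist already over $\mathbb W(k)$, by smoothness of $Y_\Sigma$ and Hensel's lemma.

For the second statement, choose $\Sigma$ and a complete discrete valuation ring $R\subset\mathcal O$ as above such that $\varphi,\psi\in Y_\Sigma(R)$.

The transporter $\{h:h\varphi h^{-1}=\psi\}$ is a closed subscheme of $H_R$. It is smooth over $R$: along a nilpotent thickening, we first lift $h$ in the smooth scheme $H$ and then correct it using (R1). If $\varphi_k$ and $\psi_k$ are conjugate, the transporter has a $k$-point, and hence an $R$-point. So $\varphi_{\mathbb C}$ and $\psi_{\mathbb C}$ are conjugate.

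Conversely, suppose $\varphi_{\mathbb C}$ and $\psi_{\mathbb C}$ are conjugate. After conjugating $\psi$ by an element of $\Theta\subset H(\mathbb Z)$, we may assume they are conjugate under $H^0(\mathbb C)$. Every $f\in\mathbb Z[Y_\Sigma]^{H^0}$ then satisfies $f(\varphi)=f(\psi)$ in $\mathcal O$. Reducing gives $f(\varphi_k)=f(\psi_k)$. By (R2) the orbit closures of $\varphi_k$ and $\psi_k$ meet, and by Lemma 3.2 the orbits coincide. ∎

For $\varphi$ defined over $\mathcal O$, put
$$\lambda_G[\varphi_k]=[\varphi_{\mathbb C}].$$
By Lemma 3.3 this is a well-defined injection. It commutes with induction by construction. It preserves weight multiplicities, because weight spaces over the local ring $\mathcal O$ are direct summands and hence free.

**Lemma 3.4.** *If $U$ has no $p$-torsion, then $\lambda_U$ is bijective.*

*Proof.* Over $\mathcal O$ we have $D(U)=S_0\times A$, where $S_0$ is a split torus and $A$ is a constant finite group. This holds because $|U_{\rm tors}|$ is a unit in $\mathcal O$ and $\mathcal O$ contains all roots of unity.

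Let $\psi:D(U)_{\mathbb C}\to H_{\mathbb C}$ be a homomorphism. We must conjugate it to one defined over $\mathcal O$. By (R4) we may assume that its image normalizes the standard maximal torus $S$ of $H^0$. Then $\psi$ maps $S_0$ into $S$, and $\psi|_{S_0}$ is defined over $\mathbb Z$.

Both $\Theta$ and the Weyl group of $H^0$ have representatives in $H(\mathbb Z)$ that normalize $S$. So for $a\in A$ we can write $\psi(a)=t_an_a$, where $t_a\in S(\mathbb C)$ and $n_a\in H(\mathcal O)$ normalizes $S$.

Since $S(\mathbb C)\cap H(\mathcal O)=S(\mathcal O)$, the classes of the $t_a$ form a 1-cocycle of $A$ with values in
$$S(\mathbb C)/S(\mathcal O)\cong\mathbb Q^{\dim S}.$$
A finite group has trivial first cohomology in a rational vector space. Hence there is $t\in S(\mathbb C)$ with $t_a\equiv t\cdot n_at^{-1}n_a^{-1}$ modulo $S(\mathcal O)$ for all $a$. This gives $t^{-1}\psi(a)t\in H(\mathcal O)$.

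Conjugation by $t$ does not change $\psi|_{S_0}$. So $t^{-1}\psi t$ extends to a morphism $S_0\times A\to H$ over $\mathcal O$. It is a homomorphism, since the required identities hold over $\mathbb C\supset\mathcal O$. ∎

*Proof of Theorem 3.1.* Let $x\in\mathcal C_G(k)$. By Lemma 2.1 we have $x=\alpha_*y$, where $y\in\mathcal C_U(k)$, the group $U$ has no $p$-torsion, and $\alpha(U_{\rm tors})=\tau(x)$. Then $\lambda_Gx=\alpha_*\lambda_Uy$. So $\tau(\lambda_Gx)\subset\tau(x)$, and both groups have order prime to $p$.

Conversely, let $z\in\mathcal C_G(\mathbb C)$ with $p\nmid|\tau(z)|$. By Lemma 2.1 we have $z=\alpha_*z'$, where $z'\in\mathcal C_U(\mathbb C)$ and $\alpha$ maps $U_{\rm tors}$ isomorphically onto $\tau(z)$. By Lemma 3.4, $z'=\lambda_Uy$ for some $y$. Hence $z=\lambda_G(\alpha_*y)$ and $\tau(\alpha_*y)\subset\tau(z)$.

This determines the image. Since $\lambda_G$ is injective, the two inclusions also show that $\tau$ is preserved. ∎

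Call a diagonalizable subgroup $Q$ of $H_k$ or $H_{\mathbb C}$ *tame* if $X(Q)$ has no $p$-torsion. Over $k$ this means that $Q$ is smooth. Over $\mathbb C$ it means that $p\nmid|Q/Q^0|$.

**Corollary 3.5.** *The conjugacy classes of tame subgroups of $H_k$ and of $H_{\mathbb C}$ correspond bijectively. The correspondence preserves the pair $(X(Q),W(Q))$, inclusion up to conjugacy, and saturation.*

*Proof.* A homomorphism $D(U)\to H$ is an embedding exactly when its weights in $H\subset\mathrm{GL}_N$ generate $U$. So, for $U$ without $p$-torsion, $\lambda_U$ restricts to an $\operatorname{Aut}U$-equivariant bijection between classes of embeddings. The orbits are the conjugacy classes of subgroups isomorphic to $D(U)$, and the stabilizers are their Weyl groups.

A subgroup $Q_1$ is conjugate into $Q_2$ exactly when $[\iota_{Q_1}]$ is induced from $[\iota_{Q_2}]$. So inclusion is preserved.

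Finally, Lemma 2.1 shows that a tame subgroup is saturated exactly when it lies in no tame subgroup of larger dimension. ∎

## 4. Fine gradings

From now on $H$ is as in Fact 1.1. We use two facts from the classification of complex fine gradings [El2, EK1, DV, DE, Yu, El3].

**(F1)** If a maximal diagonalizable subgroup of $\operatorname{Aut}\mathfrak g$ contains an outer automorphism, then its component group has order $2^a3^b$. This concerns only types A, D and $E_6$.

**(F2)** Types $F_4,E_6,E_7,E_8$ have $4,14,14,14$ fine gradings respectively. Only the Cartan grading has a torsion-free universal group. The universal groups with nontrivial odd torsion are the following, each occurring once:
$$\begin{aligned}
F_4:&\quad\mathbb Z_3^3;\\
E_6:&\quad\mathbb Z^2\times\mathbb Z_3^2,\ \ \mathbb Z_3^4,\ \ \mathbb Z_2^3\times\mathbb Z_3^2,\ \ \mathbb Z_2\times\mathbb Z_3^3;\\
E_7:&\quad\mathbb Z\times\mathbb Z_3^3,\ \ \mathbb Z_2^2\times\mathbb Z_3^3;\\
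E_8:&\quad\mathbb Z^2\times\mathbb Z_3^3,\ \ \mathbb Z_3^5,\ \ \mathbb Z_6^3,\ \ \mathbb Z_5^3.
\end{aligned}$$

Corollary 3.5 does not by itself give Theorem B. A complex grading that is not fine could become fine in characteristic $p$, if all its proper refinements involved $p$-torsion. The next proposition rules this out.

**Proposition 4.1.** *A maximal tame subgroup $Q$ of $\operatorname{Aut}\mathfrak g$ is a maximal diagonalizable subgroup.*

*Proof.* Choose a maximal diagonalizable subgroup $Q'\supset Q$. Write
$$Q'=Q'^0\times B\times P,$$
where $P$ is a finite $p$-group and $B$ is finite of order prime to $p$. Since $Q$ is tame, it projects trivially to $P$. By maximality, $Q=Q'^0\times B$. We must show that $P=1$.

*Step 1: $P\cap H^0=1$.* Let $x\in P\cap H^0$. The element $x$ lies in a torus, so it belongs to the connected reductive group $Z=C(x)^0$. It is central in $Z$, so it lies in every maximal torus of $Z$.

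By (R4), $Q$ normalizes a maximal torus $S$ of $Z$. By rigidity of tori, $Q^0$ centralizes $S$. Consider the homomorphism
$$\nu:S\to S,\qquad \nu(t)=\prod_{b\in B}btb^{-1}.$$
Its image is a torus centralized by $Q$. So $Q\,\nu(S)$ is tame, and maximality gives $\nu(S)\subset Q$. Thus $x^{|B|}=\nu(x)$ lies in $P\cap Q=1$. Since $p\nmid|B|$, we get $x=1$.

*Step 2: $P=1$.* Suppose $x\in P$ has order $p$. By Step 1, $x$ is outer, so $p\in\{2,3\}$. By (F1), $B$ is an $\ell$-group (possibly trivial), where $\{p,\ell\}=\{2,3\}$.

By (R4), $Q'$ normalizes a maximal torus $S$ of $H^0$. Again $Q^0$ centralizes $S$. Since $C(S)=S$ in $\operatorname{Aut}\mathfrak g$, the element $x$ acts nontrivially on $S$. Therefore
$$S_1=\{xsx^{-1}s^{-1}:s\in S\}$$
is a nontrivial torus, and it is normalized by $B$.

We now argue as in Thompson's $A\times B$ lemma. The $\ell$-group $B$ acts on the nontrivial $\ell$-group $S_1[\ell]$, so it fixes an element $t$ of order $\ell$. The group $\langle Q,t\rangle$ is tame, so $t\in Q$. In particular, $x$ commutes with $t$.

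On the other hand, $\prod_{i=0}^{p-1}x^isx^{-i}=1$ for every $s\in S_1$, because the product telescopes. Taking $s=t$ gives $t^p=1$. This contradicts $\ell\ne p$. ∎

*Proof of Theorem B.* By Lemma 2.1, every diagonalizable subgroup of $H_k$ lies in a tame one. So the maximal diagonalizable subgroups of $H_k$ are its maximal tame subgroups.

By Corollary 3.5, these correspond to the maximal tame subgroups of $H_{\mathbb C}$, with the same character groups and Weyl groups. By Proposition 4.1, the latter are exactly the maximal diagonalizable subgroups that are tame. The table follows from (F2). ∎

## 5. Characteristic two

We now prove Theorem C. Let $p=2$.

The Cartan grading defines a torus in $H_k$ with character group $\mathbb Z\Phi$. This torus is maximal, because $\Phi$ and $\Phi^*$ have the same rank. Its Weyl group permutes $\Phi$ and has order $|W(\Phi^*)|\,|\Theta|=|\operatorname{Aut}\Phi|$. Its Weyl group is therefore $\operatorname{Aut}\Phi$.

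### Proof of (a)

Here $H_k=\mathrm{PGL}_n\rtimes\mathbb Z/2$. The constant group $\mathbb Z/2$ is unipotent in characteristic 2. So every homomorphism $D(G)\to H_k$ lands in $\mathrm{PGL}_n$, and the gradings on $L$ correspond bijectively to those on $M_n(k)$.

We apply [BK, Theorem 2.6], which holds in every characteristic. It says that the $\mathrm{PGL}_n(k)$-classes of gradings are parametrized by the triples $(T,\beta,\Xi)$, with $\Xi$ taken up to translation.

The other component of $H_k$ is represented by $X\mapsto-{}^tX$. This replaces the graded matrix algebra by its opposite algebra, whose parameters are $(T,\beta^{-1},-\Xi)$. ∎

The inversion of $\beta$ is needed in every characteristic. It is omitted in the 2009 preprint version of [BK, Theorem 4.9].

### Proof of (b)

Here $H_k=\mathrm{PGSp}_{2r}$. Let $Q$ be a saturated subgroup. In characteristic 2 the map $\mathrm{Sp}_{2r}(k)\to H(k)$ is bijective. So $Q(k)$ lifts to a commutative group of semisimple symplectic transformations of $V=k^{2r}$.

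The simultaneous eigenspaces $V_\chi$ and $V_{\chi'}$ are orthogonal unless $\chi\chi'=1$. Also, $\chi^2=1$ forces $\chi=1$. Thus $V$ is the orthogonal sum of the symplectic space $V_1$ and of spaces $V_\chi\oplus V_{\chi^{-1}}$ with isotropic summands in duality. Hence $V$ has a symplectic basis of eigenvectors.

Since $Q$ is smooth, it lies in a maximal torus. Since $Q$ is saturated, it equals that torus. Lemma 2.2 now gives
$$\mathcal C_G(k)=\operatorname{Hom}(\mathbb Z\Phi,G)/\operatorname{Aut}\Phi.$$

A tuple $(g_0;g_1,\dots,g_r)$ defines the homomorphism
$$\sum n_i\varepsilon_i\ \mapsto\ \sum n_ig_i-\frac{\sum n_i}{2}\,g_0.$$
Using the basis $\varepsilon_1-\varepsilon_2,\dots,\varepsilon_{r-1}-\varepsilon_r,2\varepsilon_r$ of $\mathbb Z\Phi$, we see that every homomorphism arises in this way. The tuples giving zero are those of the form $(2g;g,\dots,g)$.

For $r\neq4$, the group $\operatorname{Aut}\Phi$ consists of the signed permutations. Changing the sign of $\varepsilon_i$ replaces $g_i$ by $g_0-g_i$. This gives the stated criterion. ∎

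### Proof of (c) and (d)

By Lemma 2.2 and Corollary 3.5, we must find the tame saturated subgroups of $\operatorname{Aut}\mathfrak g$ in types $F_4,E_6,E_7,E_8$. We work over $\mathbb C$. All these subgroups lie in $H^0$, because $|\Theta|\le2$.

Centralizers of diagonalizable subgroups are reductive. So a finite abelian subgroup $Q$ is saturated exactly when $\mathfrak g^Q=0$.

We need three more known facts over $\mathbb C$.

**(F3)** [El1], [EK1, Ch. 6] The fine $\mathbb Z_3^5$-grading on $\mathfrak e_8$ has 240 components of dimension 1 and two of dimension 4. The fine $\mathbb Z_3^4$-grading on $\mathfrak e_6$ has 72 components of dimension 1 and two of dimension 3.

**(F4)** [Al, CLSS] Let $J\cong\mathbb Z_3^3$ be the maximal diagonalizable subgroup of $F_4$ in (F2), and embed $F_4$ in $E_6$ as the fixed group of the diagram automorphism. Then $\mathfrak e_6^J=0$. In both connected groups, the Weyl group of $J$ is $\mathrm{SL}_3(\mathbb F_3)$.

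Since the diagram automorphism centralizes $J$, the Weyl group of $J$ in $\operatorname{Aut}\mathfrak e_6$ is also $\mathrm{SL}_3(\mathbb F_3)$.

**(F5)** [Ka, Ch. 8] The fixed subalgebra of an inner automorphism of order 3 of $\mathfrak e_6$ has dimension $24$, $28$, $30$, $36$ or $46$.

**Lemma 5.1.** *Let $Q\subset H^0$ be diagonalizable. Suppose that $Q/Q^0$ is cyclic, or that it is generated by two elements and has order prime to $|\pi_1(H^0)|$. Then $Q$ lies in a torus.*

*Proof.* If $Q=Q^0\times\langle a\rangle$, take a maximal torus containing $a$ in the connected group $C_{H^0}(Q^0)$.

In the second case write $Q=Q^0\times\langle a,b\rangle$ and pass to the simply connected cover. By coprimality, $a$ and $b$ lift to commuting semisimple elements $\tilde a$ and $\tilde b$. These centralize the torus $\tilde S$ covering $Q^0$.

The centralizer $M$ of $\tilde S$ is a Levi subgroup, so its derived group is simply connected. Hence $C_M(\tilde a)$ is connected, by Steinberg's theorem [St2, §8]. A maximal torus of $C_M(\tilde a)$ containing $\tilde b$ also contains $\tilde a$ and $\tilde S$, since these are central. ∎

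**Proposition 5.2.** *Let $p=2$. In types $F_4,E_6,E_7,E_8$, every tame saturated subgroup is maximal diagonalizable, except for the conjugates of $J$ in type $E_6$.*

*Proof.* Let $Q$ be tame and saturated but not maximal. By Corollary 3.5 and Theorem B, $Q$ is properly contained in a tame maximal diagonalizable subgroup $Q'$. Saturation gives $Q^0=Q'^0$. So $Q'$ is disconnected, and $X(Q')$ is one of the groups without 2-torsion listed in (F2).

In each of these cases $\dim Q'$ is less than the rank of $H^0$. Since $Q$ is saturated, it therefore cannot lie in a torus. By Lemma 5.1, the only remaining possibilities are $Q'\cong\mathbb Z_3^5$ in $E_8$ and $Q'\cong\mathbb Z_3^4$ in $E_6$.

In these two cases, let $Q^\perp\ne0$ be the annihilator of $Q$ in $X(Q')$. Then
$$0=\mathfrak g^Q=\bigoplus_{u\in Q^\perp}\mathfrak g_u.$$

*Type $E_8$.* Here $\mathfrak g_0=0$, so by (F3) all 242 nonzero elements of $X(Q')$ lie in the support. This is a contradiction.

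*Type $E_6$.* The support has 74 elements and omits $0$. The Killing form gives $\dim\mathfrak g_u=\dim\mathfrak g_{-u}$. So the support omits exactly three lines of $\mathbb F_3^4$, and $Q^\perp$ is one of them. Thus $Q'$ has exactly three proper saturated subgroups, each of order 27. We show that any two of them, $Q_1$ and $Q_2$, are conjugate.

An automorphism of order 3 with fixed subalgebra of dimension $d$ has trace $(3d-78)/2$. By (F5) this is at least $-3$. Since $\mathfrak g^{Q_1}=0$, the traces of the 26 nonidentity elements of $Q_1$ sum to $-78$. So they all equal $-3$.

Put $E=Q_1\cap Q_2$, a group of order 9. Then
$$\dim\mathfrak g^E=(78-8\cdot3)/9=6.$$
An element of $Q_1\setminus E$ acts on the reductive algebra $\mathfrak g^E$ without nonzero fixed vectors. A finite-order automorphism of a nonzero semisimple Lie algebra always has a nonzero fixed vector [BM]. Hence $\mathfrak g^E$ is abelian, and $S=C(E)^0$ is a maximal torus.

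The plane $E^\perp$ contains the two omitted lines $Q_1^\perp$ and $Q_2^\perp$. Call its other nonzero elements $\pm u$ and $\pm v$. Then $\dim\mathfrak g_u+\dim\mathfrak g_v=3$, and both dimensions lie in $\{0,1,3\}$ by (F3). So we may assume
$$\operatorname{Lie}S=\mathfrak g_u\oplus\mathfrak g_{-u}.$$

The character $u$ is nontrivial on both $Q_1$ and $Q_2$. Choose $x_i\in Q_i$ with $u(x_1)=u(x_2)\ne1$. Then $Q_i=\langle E,x_i\rangle$, and $x_1^{-1}x_2\in C(S)=S$.

The endomorphism $t\mapsto x_1^{-1}tx_1t^{-1}$ of $S$ is surjective, because $x_1$ has no nonzero fixed vector in $\operatorname{Lie}S$. So $x_2=tx_1t^{-1}$ for some $t\in S$. Since $t$ centralizes $E$, we obtain $tQ_1t^{-1}=Q_2$.

The group $Q'$ is unique up to conjugacy. Hence there is exactly one class of nonmaximal tame saturated subgroups in type $E_6$. By (F2) and (F4), it is the class of $J$. ∎

Part (d) now follows from Proposition 5.2, (F2), (F4), Corollary 3.5 and Lemma 2.2.

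For part (c), $H_k$ has type $F_4$. Up to conjugacy, its saturated subgroups are the maximal torus and the subgroup corresponding to $J$. The torus gives the first family.

The second family is parametrized by the injections $\mathbb Z_3^3\to G$ modulo $\mathrm{SL}_3(\mathbb F_3)$. For each image $T$ there are $[\mathrm{GL}_3(\mathbb F_3):\mathrm{SL}_3(\mathbb F_3)]=2$ classes.

Finally, the Weyl group is transitive on the 26 nonzero elements of $\mathbb Z_3^3$. So the corresponding components of $L$ all have the same positive dimension. Since $\dim L=26$, this dimension is 1 and $L_0=0$. This completes the proof of Theorem C. ∎
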